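\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Zb}{\overline{\mathcal Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{equation}(\theequation)\ }

\title[Integrable modules for Hamiltonian EALAs]{A Short Classification of the Integrable Modules for Hamiltonian Extended Affine Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
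We give a short, self-contained proof of Eswara Rao's classification of the irreducible integrable modules with finite-dimensional weight spaces for the Hamiltonian extended affine Lie algebra in $N$ variables. At level zero, our argument includes proofs of the associativity of the loop action and of Talboom's classification of irreducible jet modules. At non-zero level, we show that there are no such modules when $N\geqslant4$. When $N=2$, the original statement at non-zero level needs a correction, and we prove the corrected form.

\medskip\noindent
{\bf 2020 MSC:} Primary: 17B65; Secondary: 17B66, 17B67.\\
{\bf KEY WORDS:} extended affine Lie algebras, Hamiltonian vector fields, integrable modules, Garland's identity, jet modules.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we reprove the classification of the irreducible integrable modules with finite-dimensional weight spaces for the Hamiltonian extended affine Lie algebra (HEALA) $\tau(H_N)$. The algebra and the classification are due to Eswara Rao \cite{E}, whose arXiv version we quote throughout. Chen, Li and Tan \cite{CLT} had treated the case $N=2$ earlier. Twisted HEALAs were later studied in \cite{TCB}, and the level zero theorem was extended to all non-degenerate skew-symmetric forms in \cite{EC}, again by way of jet modules.

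The classification in \cite{E} has three parts.
\begin{enumerate}
\item At level zero, a module on which $\fg\otimes A$ acts non-trivially is a tensor product $V(\lambda)\otimes E\otimes A$, with $E$ a module for $\fsp_N$ \cite[Theorem 7.6]{E}. This is our Theorem \ref{Tzero}.
\item At non-zero level with $N\geqslant4$, the modules are described by jet modules in $N-2$ variables \cite[Theorem 6.5]{E}. We prove the stronger fact that there are no such modules (Theorem \ref{Tnone}).
\item At non-zero level with $N=2$, the modules are said to have a one-dimensional highest weight space \cite[Theorem 4.4]{E}. This part is false as stated (Remark \ref{Rfalse}). The highest weight space is a Laurent polynomial ring, as in \cite{CLT}, and we prove this in Theorem \ref{Ttwo}.
\end{enumerate}

Most of the difficulty lies in (1). Its proof in \cite{E} uses the theory of integrable modules for loop and toroidal algebras \cite{C,E1}, a long analysis of the products $t^rt^s$ modelled on \cite{GL}, and Talboom's classification of jet modules \cite{T}. We use none of these. We work with a single family of operators $e(u+r)^kf(-u)^k$ on the highest weight space. A comparison of two of them gives (2). Their vanishing for large $k$ forces the centre of the core to act trivially at level zero, and one commutator with a Hamiltonian vector field gives associativity. The jet modules are then found from two identities for the Poisson bracket. The only results we assume are the PBW theorem, the Nullstellensatz and textbook facts on finite-dimensional Lie algebras \cite{Hu}.

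Several of the tools are borrowed. The passage to a highest weight space follows the plan of \cite{C,E1}. The operators above are Garland's \cite{G}. Their vanishing and invertibility on highest weight vectors are in Chari and Pressley \cite{CP}, and were applied to the centre for $N=2$ in \cite{CLT}; see \cite{HZ} for related operators over quantum tori. The obstruction behind (2) was found by Eswara Rao \cite[Corollary 1.11]{E3} for multiloop algebras extended by the degree zero centre alone. We have not seen it applied to HEALAs. The sources of the argument for jet modules are given in the Appendix.

The paper is arranged as follows. In Section \ref{S2}, we fix notation. In Section \ref{S3}, we construct the highest weight space at all levels at once, and prove the part of Garland's identity that we need. Section \ref{S4} deals with non-zero level and Section \ref{S5} with level zero. The Appendix, which uses only Section \ref{S2}, deals with jet modules.

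\section{HEALA and its integrable modules}\label{S2}

\para We work over $\CC$. Let $N=2m\geqslant2$ and $A=\CC[t_1^{\pm1},\ldots,t_N^{\pm1}]$, with basis $t^r$, $r\in\ZZ^N$. For $r,s\in\CC^N$, put
\[
\overline r=(r_{m+1},\ldots,r_{2m},-r_1,\ldots,-r_m),\qquad \omega(r,s)=\sum_i\overline r_is_i .
\]
Then $\omega$ is a symplectic form. Let $q(r)$ be the operator $x\mapsto\omega(r,x)r$ on $\CC^N$. The map $r^2\mapsto q(r)$ is the usual linear isomorphism $S^2\CC^N\to\fsp_N$.

Let $\fg$ be a finite-dimensional simple Lie algebra, with Cartan subalgebra $\fh$, root system $\Delta$, positive roots $\Delta^+$ and a non-degenerate invariant form $\langle\cdot,\cdot\rangle$. Whenever a root $\alpha$ has been chosen, $e\in\fg_\alpha$, $h=h_\alpha$, $f\in\fg_{-\alpha}$ denotes an $\fsl_2$-triple and $\kappa=\langle e,f\rangle$. Thus $\langle h,h\rangle=2\kappa$. We write $X(r)=X\otimes t^r$ for $X\in\fg$.

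\para Let $\Zb$ be spanned by symbols $K(u,r)$, $r\in\ZZ^N$, which are linear in $u\in\CC^N$ and are subject to
\begin{equation}\label{Krel}
K(u,r)=0\quad\text{if } r\neq0 \text{ and } \omega(u,r)=0 .
\end{equation}
For $r\ne0$, the degree $r$ part of $\Zb$ is spanned by any $K(u,r)$ with $\omega(u,r)\neq0$. Let $H_N$ have basis $D_r$, $0\ne r\in\ZZ^N$, and put $D_0=0$. (In \cite{E}, $\Zb$ and $D_r$ are written $\mathcal Z/\mathcal K$ and $h_r$.) Let $D$ be the span of the degree derivations $d_1,\ldots,d_N$. The HEALA is the $\ZZ^N$-graded Lie algebra
\[
\tau=\tau(H_N)=\fg\otimes A\oplus\Zb\oplus H_N\oplus D
\]
in which $\Zb$ commutes with $\fg\otimes A\oplus\Zb$ and
\begin{align*}
[X(r),Y(s)]&=[X,Y](r+s)+\langle X,Y\rangle K(r,r+s),\\
[D_r,X(s)]&=\omega(r,s)X(r+s),\\
[D_r,K(u,s)]&=\omega(r,s)K(u,r+s)+\omega(r,u)K(r,r+s),\\
[D_r,D_s]&=\omega(r,s)D_{r+s}+\nu\,\omega(r,s)^2K(r,r+s).
\end{align*}
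In \cite{E}, $\nu=-1$. We allow any $\nu\in\CC$. After rescaling $\Zb$, we may therefore assume that $\kappa=1$ for long roots. Then $\kappa$ is always a positive integer.

\para A $\tau$-module is \emph{integrable} if it is a weight module for $\widetilde\fh=\fh\oplus\Zb_0\oplus D$ and every $e(r)$, for every root $\alpha$, is locally nilpotent on it. From now on, \emph{$V$ is an irreducible integrable $\tau$-module with finite-dimensional weight spaces}.

The central element $K(u,0)$ acts on $V$ by a scalar $c(u)$, and we call $c$ the \emph{level}. For $u\in\ZZ^N$, the elements
\begin{equation}\label{triple}
e(u),\qquad h+\kappa K(u,0),\qquad f(-u)
\end{equation}
form an $\fsl_2$-triple, so $c$ is a homomorphism $\ZZ^N\to\ZZ$.

Fix a joint eigenvalue $\gamma\in\CC^N$ of $d_1,\ldots,d_N$ on $V$. For $s\in\ZZ^N$, let $V_s$ be the joint eigenspace for $\gamma+s$. For $\mu\in\fh^*$, let $V^\mu$ be the $\fh$-weight space. Then $V$ is the direct sum of the finite-dimensional spaces $V^\mu_s=V^\mu\cap V_s$.

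\begin{lmma}\label{Lsl2}
Let $\alpha\in\Delta$, $u\in\ZZ^N$ and $V^\mu\ne0$. Suppose that $k=\mu(h)+\kappa c(u)\geqslant0$.
\begin{enumerate}
\item $f(-u)^j$ is injective on $V^\mu$ for $0\leqslant j\leqslant k$.
\item If $c(r)=0$, then $e(u+r)^kf(-u)^k$ is a bijection of $V^\mu$ of degree $kr$.
\end{enumerate}
\end{lmma}

\begin{proof}
The space $\bigoplus_{j\in\ZZ}V^{\mu+j\alpha}$ is a sum of finite-dimensional modules for \eqref{triple}. Its spaces of weights $k$ and $-k$ are $V^\mu$ and $V^{\mu-k\alpha}$. Hence $f(-u)^k$ maps the first bijectively onto the second. The same reasoning for $u+r$ shows that $e(u+r)^k$ maps the second bijectively onto the first.
\end{proof}

The next lemma will be used twice.

\begin{lmma}\label{Lhom}
Let $\phi$ be a map from $\ZZ^N$ to a group, with $\phi(0)=1$. If $\phi(r+s)=\phi(r)\phi(s)$ whenever $\omega(r,s)\neq0$, then $\phi$ is a homomorphism.
\end{lmma}

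\begin{proof}
Let $r,s\neq0$. Finitely many affine hyperplanes cannot cover $\ZZ^N$. So there is $l\in\ZZ^N$ with $\omega(s,l)\neq0$, $\omega(r,s+l)\neq0$ and, unless $r+s=0$, $\omega(r+s,l)\ne0$. Then $\phi(r)\phi(s)\phi(l)=\phi(r+s+l)=\phi(r+s)\phi(l)$.
\end{proof}

\section{The highest weight space}\label{S3}

In this section, the level is arbitrary.

\begin{lmma}\label{Lbound}
The set $F=\{\mu \mid V^\mu_s\neq0\text{ for some $s$ with }c(s)\geqslant0\}$ is finite, and $c$ is bounded above on $\{s\mid V_s\ne0\}$.
\end{lmma}

\begin{proof}
By integrability, $V_0$ is a direct sum of finite-dimensional irreducible $\fg$-modules. Their weights lie in one coset of the root lattice. The least dominant weight of this coset occurs in each of them \cite[\S13, \S21.3]{Hu}, so $\dim V_0<\infty$.

Let $V_s^\mu\neq0$ with $c(s)\geqslant0$ and $\mu\neq0$. Choose $\alpha\in\Delta$ with $\mu(h)>0$. By Lemma \ref{Lsl2}(1), $f(-s)$ embeds $V_s^\mu$ in $V_0^{\mu-\alpha}$. Hence $F$ is finite, say with $M$ elements.

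Suppose that $c\neq0$. Fix $\alpha$, and take $u$ with $c(u)>0$ and $\mu(h)+\kappa c(u)\geqslant M$ for all $\mu\in F$. If $V^\mu_s\ne0$ and $c(s)\geqslant Mc(u)$, then Lemma \ref{Lsl2}(1) puts the $M+1$ weights $\mu,\mu-\alpha,\ldots,\mu-M\alpha$ in $F$. This is impossible.
\end{proof}

\para Among the pairs $(s,\lambda)$ with $V^\lambda_s\neq0$, choose one with $c(s)$ largest and, subject to this, with $\lambda$ maximal in the usual order. We shift $\gamma$ so that this $s$ is $0$, and put
\[
W=\bigoplus_{c(r)=0}V^\lambda_r .
\]
Let $\tau^\pm$ be spanned by the graded components $\tau_r$ with $\pm c(r)>0$, together with the spaces $\fg_{\pm\alpha}\otimes t^r$ with $\alpha\in\Delta^+$ and $c(r)=0$. Let $\tau^0$ be the centralizer of $\fh$ in $\bigoplus_{c(r)=0}\tau_r$. Then $\tau=\tau^-\oplus\tau^0\oplus\tau^+$ is a triangular decomposition, $W$ is a $\tau^0$-module and $\tau^+W=0$. In particular, $\lambda$ is dominant integral.

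\begin{ppsn}\label{Ptop}
The $\tau^0$-module $W$ is irreducible, and $V$ is the unique irreducible quotient $L(W)$ of $U(\tau)\otimes_{U(\tau^0\oplus\tau^+)}W$.
\end{ppsn}

\begin{proof}
If $W'\subseteq W$ is a non-zero submodule, then $V=U(\tau^-)W'$ by PBW. No weight of $\tau^-U(\tau^-)W'$ is a weight of $W$, so $W'=W$. For the same reason, a proper submodule of the induced module has no weight in common with $W$. Hence the sum of all proper submodules is proper.
\end{proof}

\para We now prove a weak form of Garland's identity \cite{G}.

\begin{lmma}\label{LG}
For each $k\geqslant1$, there is a polynomial without constant term
\[
p_k(x_1,\ldots,x_k)=k!\,x_1^k+(\text{terms of degree less than }k)
\]
with the following property. Let $\alpha\in\Delta^+$, and let $r,u\in\ZZ^N$ satisfy $r\neq0$, $c(r)=\omega(u,r)=0$ and $c(u)\geqslant0$. Then
\[
e(u+r)^kf(-u)^k=p_k\big(h(r),h(2r),\ldots,h(kr)\big)\quad\text{on }W.
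\]
\end{lmma}

\begin{proof}
Let $\mathfrak a\subset\fsl_2\otimes\CC[x]$ be the subalgebra with basis $f_j=f\otimes x^j$ ($j\geqslant0$) and $h_j=h\otimes x^j$, $e_j=e\otimes x^j$ ($j\geqslant1$). Expand $e_1^kf_0^k$ in the PBW basis of $U(\mathfrak a)$, with the $f_j$ on the left and the $e_j$ on the right. Each monomial has as many factors $e_j$ as factors $f_j$, and its indices add up to $k$. So the monomials with no $e_j$ form a polynomial $p_k(h_1,\ldots,h_k)$ without constant term, in which every monomial other than $h_1^k$ has degree less than $k$. The coefficient of $h_1^k$ is $k!$, as one sees in the Heisenberg quotient of $\mathfrak a$ with basis $e_1,f_0,h_1$.

By \eqref{Krel}, $K(u,jr)=K(r,jr)=0$ for $j\geqslant1$. Therefore
\[
e_j\mapsto e(u+jr),\qquad h_j\mapsto h(jr),\qquad f_j\mapsto f(-u+jr)
\]
is a homomorphism $\mathfrak a\to\tau$. The images of the $e_j$ lie in $\tau^+$ and kill $W$.
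\end{proof}

Take $u=0$. Since $f^kW=0$ for $k>\lambda(h)$, we get
\begin{equation}\label{vanish}
p_k\big(h(r),\ldots,h(kr)\big)W=0\qquad\text{if } k>\lambda(h),\ r\neq0,\ c(r)=0 .
\end{equation}

\section{The non-zero level case}\label{S4}

\begin{thm}\label{Tnone}
If $N\geqslant4$, then every irreducible integrable $\tau(H_N)$-module with finite-dimensional weight spaces has level zero.
\end{thm}

\begin{proof}
Suppose that $c(u)>0$. Since $N>2$, there is $0\ne r\in\ZZ^N$ with $c(r)=\omega(u,r)=0$. Fix $\alpha\in\Delta^+$ and put $k=\lambda(h)+\kappa c(u)>\lambda(h)$. The operator $e(u+r)^kf(-u)^k$ is injective on $W$ by Lemma \ref{Lsl2}(2). It is zero on $W$ by Lemma \ref{LG} and \eqref{vanish}. This is a contradiction.
\end{proof}

In particular, \cite[Theorem 6.5]{E} holds vacuously.

\para Now let $N=2$ and $c\neq0$, and write $\ker c=\ZZ z$. Then $\tau^0=\mathfrak b\oplus D$, where $\mathfrak b$ is spanned by $\fh\otimes t^r$, $\Zb_r$ and $D_r$ for $r\in\ZZ z$. Lemma \ref{Lsl2}(2), with $c(u)$ large and $r=\pm z$, gives
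\begin{equation}\label{period}
V^\mu_s\neq0\ \Longrightarrow\ V^\mu_{s+kz}\neq0\text{ and }V^\mu_{s-kz}\neq0\text{ for some }k\geqslant1 .
\end{equation}

\begin{thm}\label{Ttwo}
Let $N=2$ and $c\ne0$. Then $V\cong L(W)$, where $W\cong\CC[t^{pz},t^{-pz}]$ for some $p\geqslant1$. Each element of $\mathfrak b$ of degree $r$ acts on $W$ as a scalar multiple of $t^r$, and $d_it^s=(s_i+\gamma_i)t^s$.
\end{thm}

\begin{proof}
The space $[\mathfrak b,\mathfrak b]$ is spanned by elements $K(z,jz)$. These vanish for $j\neq0$, and $K(z,0)$ acts as $c(z)=0$. So $\mathfrak b$ generates a commutative graded unital algebra $R$ of operators on $W$. We have $R_0=\CC$ by Schur's lemma, since $0<\dim W_0<\infty$. For $0\neq v\in W_0$, we have $W=Rv\cong R$. If $0\neq y\in R_r$, then $Ryv=W$, so $y$ has an inverse in $R_{-r}$. Hence $\dim R_r\leqslant1$ for all $r$, and the degrees that occur form a subgroup of $\ZZ z$. This subgroup is non-zero by \eqref{period}.
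\end{proof}

\begin{rmk}\label{Rfalse}
The modules of Theorem \ref{Ttwo} exist for every $\fg$ and $\nu$. They are the type II modules of \cite[Section 3.2]{CLT}, where the possible scalars are also determined.

None of them satisfies the conclusion of \cite[Theorem 4.4]{E}. That theorem orders $\ZZ^2$ totally, calling $s$ positive if $s_1>s_2$ or $s_1=s_2>0$. It asserts that, after a twist by an automorphism coming from $GL(2,\ZZ)$, some weight vector is killed by all $\tau_s$ with $s$ positive. By PBW, the twisted module would then have a greatest degree. But it is again integrable of non-zero level, so this contradicts \eqref{period}. The slip in \cite{E} is the claim that $K((1,1),0)$ acts by a positive integer after the twist by the matrix $B$ used there. Since $B^{-1}(1,1)^T=(0,1)^T$, it acts by zero.
\end{rmk}

\section{The level zero case}\label{S5}

In this section, $N\geqslant2$ and $c=0$. Thus $W=V^\lambda$ and $\tau^0=\fh\otimes A\oplus\Zb\oplus H_N\oplus D$. We assume that $\fg\otimes A$ acts non-trivially. Then so does $\fg$, because $[\fg,\fg\otimes A]=\fg\otimes A$. All $\fh$-weights of $V$ are at most $\lambda$, so $\lambda\neq0$. Fix $\alpha\in\Delta^+$ with
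\[
n=\lambda(h)>0 .
\]

\begin{ppsn}\label{Pcentre}
$\Zb$ acts trivially on $V$.
\end{ppsn}

\begin{proof}
Put $k=n+1$. Given non-zero $u^1,\ldots,u^k\in\ZZ^N$, choose $r$ with $\omega(r,u^i)\neq0$ for all $i$. Then $[h(r),h(u^i-r)]=2\kappa K(r,u^i)$ spans the degree $u^i$ part of $\Zb$.

Take the commutator of the relation \eqref{vanish} with $h(u^1-r),\ldots,h(u^k-r)$ in turn. Each step replaces one factor $h(jr)$ by an element of $\Zb$, which commutes with $\fh\otimes A$. So the terms of degree less than $k$ disappear, and we are left with
\[
(k!)^2(2\kappa)^kK(r,u^1)\cdots K(r,u^k)W=0 .
\]
As $c=0$, it follows that $\Zb^{\,k}W=0$. Hence $\Zb$ kills a non-zero vector. Since $\Zb$ is an ideal of $\tau$, the vectors that it kills form a submodule, which must be $V$.
\end{proof}

\para Let $R$ be the unital algebra of operators on $W$ generated by $\fh\otimes A$. It is $\ZZ^N$-graded, and it is commutative by Proposition \ref{Pcentre}. Commutators with elements of $\tau^0$ are derivations of $R$. For $r\neq0$, put
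\[
P_r=e(r)^nf^n\big|_W .
\]
By Lemmas \ref{Lsl2}(2) and \ref{LG}, $P_r$ is bijective and lies in $R_{nr}$.

\begin{lmma}\label{Lder}
$[D_u,P_r]=\omega(u,r)\,h(u)P_r$ for all $u\in\ZZ^N$ and $r\neq0$.
\end{lmma}

\begin{proof}
On $V$, we have
\begin{align*}
[e(r)^{n+1},f(u-r)]&=\sum_{j=0}^ne(r)^jh(u)e(r)^{n-j}\\
&=(n+1)\big(h(u)e(r)^n-n\,e(r+u)e(r)^{n-1}\big).
\end{align*}
Neither $\lambda+\alpha$ nor its reflection $\lambda-(n+1)\alpha$ is an $\fh$-weight of $V$. So the left side kills $f^nW\subseteq V^{\lambda-n\alpha}$. Since $[D_u,f]=0$, we get on $W$
\[
[D_u,P_r]=\omega(u,r)\,n\,e(r+u)e(r)^{n-1}f^n=\omega(u,r)\,h(u)P_r.\qedhere
\]
\end{proof}

\begin{lmma}\label{Lred}
$R$ has no non-zero nilpotent element, and $R_0=\CC$.
\end{lmma}

\begin{proof}
Let $\varepsilon_1,\ldots,\varepsilon_N$ be the standard basis of $\ZZ^N$. The $P_{\varepsilon_i}$ are commuting bijections of degrees $n\varepsilon_i$. So $W$ is a free module of finite rank $d$ over the Laurent polynomial ring in the $P_{\varepsilon_i}$. A basis is given by any $\CC$-basis of $W'=\bigoplus_{0\leqslant s_i<n}W_s$. Thus $R$ is a commutative algebra of $d\times d$ matrices over a domain. Its nilradical $I$ can be made strictly triangular over the field of fractions, so $I^d=0$.

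Recall that every derivation $\partial$ of $R$ preserves $I$. Indeed, if $a^k=0$, then $0=\partial^k(a^k)\equiv k!(\partial a)^k$ modulo $aR$, so $\partial a$ is nilpotent. Hence $IW$ is a $\tau^0$-submodule. It is proper because $I^d=0$. Therefore $I=0$.

The algebra $R_0$ acts faithfully on $W'$. Being reduced and finite-dimensional, it is spanned by idempotents. Derivations of a commutative ring kill idempotents, so the image of each idempotent is a submodule of $W$. Hence the only idempotents are $0$ and $1$.
\end{proof}

\begin{ppsn}\label{Passoc}
The associative algebra $A$ acts on $W$ in such a way that $X(r)=\lambda(X)t^r$ on $W$ for all $X\in\fh$ and $r\in\ZZ^N$.
\end{ppsn}

\begin{proof}
Put $T_u=h(u)/n\in R_u$, so that $T_0=1$. Let $r\neq0$ and $0\neq y\in R_r$. By Lemma \ref{Lred}, $y^nP_{-r}$ is a non-zero scalar. So $y$ is invertible in $R$, and $[D_u,y^nP_{-r}]=0$. By Lemma \ref{Lder}, the last equation says that
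\begin{equation}\label{key}
[D_u,y]=\omega(u,r)\,T_u\,y\qquad(y\in R_r,\ r\neq0).
\end{equation}
This holds for $y=0$ as well. Taking $y=T_r$, we get
\[
T_{u+r}=T_uT_r\quad\text{whenever }\omega(u,r)\neq0 .
\]
Since $p_n$ has no constant term and $P_r\neq0$, we have $T_s\neq0$ for some $s\neq0$. If $\omega(s,r)\neq0$, then $T_s=T_{s-r}T_r$ gives $T_r\neq0$. Two such steps lead from $s$ to any non-zero vector. So every $T_r$ is non-zero, hence invertible. By Lemma \ref{Lhom}, $t^r\mapsto T_r$ is an action of $A$.

For $u\neq0$, choose $r$ with $\omega(u,r)\neq0$ and an invertible $y\in R_r$. Then \eqref{key} determines $T_u$, so $T_u$ does not depend on the choice of $\alpha$. Thus $h_\alpha(u)=\lambda(h_\alpha)T_u$ for every $\alpha\in\Delta^+$ with $\lambda(h_\alpha)>0$. If $\lambda(h_\alpha)=0$, then $fW=0$, and $h_\alpha(u)=[e(u),f]$ is zero on $W$. The $h_\alpha$ span $\fh$, so the proof is complete.
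\end{proof}

\para Put $E=W_0$ and identify $W$ with $E\otimes A$ by $w\otimes t^s\mapsto t^sw$. Let $\sigma(r)$ be the restriction of $t^{-r}D_r$ to $E$. Since $[D_r,t^s]=\omega(r,s)t^{r+s}$, we have
\begin{equation}\label{jet}
D_r(w\otimes t^s)=\big(\omega(r,s)+\sigma(r)\big)w\otimes t^{r+s}.
\end{equation}
For operators of this form, the relation $[D_r,D_s]=\omega(r,s)D_{r+s}$ is equivalent to
\begin{equation}\label{sigma}
[\sigma(r),\sigma(s)]=\omega(r,s)\big(\sigma(r+s)-\sigma(r)-\sigma(s)\big).
\end{equation}
The map $q$ is one solution: for $\sigma=q$, both sides send $x$ to $\omega(r,s)\big(\omega(s,x)r+\omega(r,x)s\big)$. All irreducible solutions are found in Theorem \ref{Tjet} of the Appendix. We can now prove the main theorem.

\begin{thm}\label{Tzero}
Let $V$ be an irreducible integrable $\tau(H_N)$-module of level zero with finite-dimensional weight spaces, on which $\fg\otimes A$ acts non-trivially. Then there are a finite-dimensional irreducible $\fg$-module $V(\lambda)$ with $\lambda\neq0$, a finite-dimensional irreducible $\fsp_N$-module $E$ and vectors $\beta,\gamma\in\CC^N$ such that $V\cong V(\lambda)\otimes E\otimes A$. Here $\Zb$ acts trivially and
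\begin{align*}
X(r)(v\otimes w\otimes t^s)&=Xv\otimes w\otimes t^{r+s},\\
D_r(v\otimes w\otimes t^s)&=v\otimes\big(\omega(r,s+\beta)+q(r)\big)w\otimes t^{r+s},\\
d_i(v\otimes w\otimes t^s)&=(s_i+\gamma_i)\,v\otimes w\otimes t^s .
\end{align*}
Conversely, all such data define an irreducible integrable module of level zero with finite-dimensional weight spaces.
\end{thm}

\begin{proof}
We begin with the converse. The map $r\mapsto q(r)+\omega(r,\beta)$ satisfies \eqref{sigma} on $E$, and the other relations are immediate. So the formulas define a module, which is clearly integrable with finite-dimensional weight spaces. Let $X_i$ and $X^i$ be dual bases of $\fg$. Since $\lambda\neq0$, the Casimir element is non-zero on $V(\lambda)$, so $\sum_iX_i(r)X^i(0)$ acts as a non-zero multiple of $t^r$. A submodule is graded, and therefore has the form $M\otimes A$ with $M\subseteq V(\lambda)\otimes E$. The space $M$ is stable under $\fg$ and under all $q(r)$, hence under $\fg\oplus\fsp_N$. So the module is irreducible. Its highest weight space is $v_\lambda\otimes E\otimes A$, where $v_\lambda$ is a highest weight vector of $V(\lambda)$.

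Now let $V$ be given, and let $E=W_0$. If $E'\subseteq E$ is stable under all $\sigma(r)$, then $E'\otimes A$ is a $\tau^0$-submodule of $W$. So $E$ is irreducible under the $\sigma(r)$. By Theorem \ref{Tjet}, $E$ is an irreducible $\fsp_N$-module on which $\sigma(r)$ acts as $q(r)+\omega(r,\beta)$. By Propositions \ref{Pcentre} and \ref{Passoc} and by \eqref{jet}, $W\cong v_\lambda\otimes E\otimes A$ as $\tau^0$-modules. Proposition \ref{Ptop} now gives $V\cong V(\lambda)\otimes E\otimes A$.
\end{proof}

Writing $q(r)$ in matrix units gives, up to misprints there, the formula in \cite[Theorem 6.4]{E}.

\section{Appendix}

In this section, we solve \eqref{sigma}. In view of \eqref{jet}, the result is Talboom's classification of irreducible jet modules \cite{T}. The operators $\sigma(r)$ and the reduction to a finite-dimensional quotient go back to \cite{E2,B}. We reach that quotient without first proving that $\sigma(r)$ is polynomial in $r$. Claim 1 below adapts to Poisson brackets an argument of Herstein on subrings that are Lie ideals \cite[Chapter 1]{He}. Claim 2 uses a device familiar from simplicity proofs for Lie algebras of vector fields (see \cite{BF}).

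\begin{thm}\label{Tjet}
Let $E\neq0$ be finite-dimensional, and let $\sigma:\ZZ^N\to\operatorname{End}E$ satisfy \eqref{sigma} and $\sigma(0)=0$. Suppose that $E$ is irreducible under the $\sigma(r)$. Then there are an irreducible representation $\rho$ of $\fsp_N$ on $E$ and a vector $\beta\in\CC^N$ such that $\sigma(r)=\rho(q(r))+\omega(r,\beta)$ for all $r$.
\end{thm}

\begin{proof}
By \eqref{sigma} and Lemma \ref{Lhom}, $\operatorname{tr}\sigma(r)$ is additive in $r$. So it equals $\omega(r,\beta)\dim E$ for some $\beta$. Subtracting $\omega(r,\beta)$ from $\sigma(r)$ preserves \eqref{sigma}, and we may assume that all traces are zero. The span $\fs$ of the $\sigma(r)$ is then a subalgebra of $\fsl(E)$ acting irreducibly. Such an algebra is semisimple or zero \cite[\S19.1]{Hu}.

Give $A$ the Poisson bracket $\{t^r,t^s\}=\omega(r,s)t^{r+s}$. Let $\fm$ be the maximal ideal of the point $\mathbf 1=(1,\ldots,1)$ of the torus. It is spanned by the $t^r-1$, and $\{\fm^i,\fm^j\}\subseteq\fm^{i+j-2}$. We regard any function on $\ZZ^N$ as a linear map on $A$, so that $\sigma(t^r)=\sigma(r)$. A function that vanishes at $0$ is additive if and only if it kills $\fm^2$. As $\omega$ is additive in each variable, \eqref{sigma} gives
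\begin{equation}\label{Lie}
[\sigma(a),\sigma(b)]=\sigma(\{a,b\})\qquad(a,b\in\fm^2).
\end{equation}
It also gives $\fs=[\fs,\fs]\subseteq\sigma(\fm^2)$. Thus $\sigma:\fm^2\to\fs$ is a surjective Lie homomorphism. Let $J$ be its kernel.

\smallskip\noindent
\textbf{Claim 1.} \emph{$J$ contains a non-zero ideal $I$ of the ring $A$ with $\{\fm^2,I\}\subseteq I$.}

Let $a,b\in J$ and $g\in\fm^2$. Then
\[
\{ab,g\}=\{a,bg\}+\{b,ag\}\in J .
\]
So $\sigma(ab)$ is central in $\fs$, which means that $ab\in J$. It follows that
\[
g\{a,b\}=\{a,bg\}-b\{a,g\}\in J .
\]
Hence $J$ contains the ideal $I=\fm^2\{J,J\}$ of $A$. The Leibniz and Jacobi identities give $\{\fm^2,I\}\subseteq I$. Since $J$ has finite codimension in $A$, it contains non-constant elements $a\in\CC[t_1]$ and $b\in\CC[t_{m+1}]$. Then $\{a,b\}=-(d_1a)(d_{m+1}b)\neq0$, so $I\neq0$.

\smallskip\noindent
\textbf{Claim 2.} $\sigma(\fm^3)=0$.

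Let $x\neq\mathbf 1$ be a point of the torus, with maximal ideal $\fm_x$. Since $\fm^2+\fm_x^2=A$, the differential at $x$ of an element $g\in\fm^2$ can be prescribed freely. As $\omega$ is non-degenerate, so can the value at $x$ of the vector field $\{g,\cdot\}$. Hence, if $0\ne a\in I$ vanishes at $x$ to order $k>0$, some $\{g,a\}\in I$ vanishes there to order exactly $k-1$. By induction, $x$ is not a zero of $I$. The Nullstellensatz now gives $\fm^l\subseteq I\subseteq J$ for some $l$. Since $\{\fm^3,\fm^j\}\subseteq\fm^{j+1}$, the ideal $\sigma(\fm^3)$ of $\fs$ is nilpotent. So it is zero.

\smallskip
The quadratic map $q$ also kills $\fm^3$, and it induces a linear isomorphism from $\fm^2/\fm^3\cong S^2\CC^N$ to $\fsp_N$. This is a Lie isomorphism, because $q$ satisfies \eqref{sigma} and hence \eqref{Lie}. By Claim 2, there is therefore a surjective homomorphism $\rho:\fsp_N\to\fs$ with $\sigma=\rho q$ on $\fm^2$.

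The difference $\eta=\sigma-\rho q$ kills $\fm^2$, so it is an additive map $\ZZ^N\to\fs$. Thus $\sigma$ and $\rho q$ satisfy \eqref{sigma} with the same right side, and
\[
[\rho q(r)+\eta(r),\,\rho q(s)+\eta(s)]=[\rho q(r),\rho q(s)].
\]
Replace $r,s$ by $ir,js$ with $i,j\in\ZZ$, and compare the coefficients of $ij^2$. We get $[\eta(r),\rho q(s)]=0$ for all $r,s$. So $\eta(r)$ is central in $\fs$, and $\eta=0$.
\end{proof}

\end{document}
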